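# A linear-algebra proof of mutual correlated agreement for affine combiners

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chiesa, Weissenberg, Yogev and Zheng proved that the combination $f(x)+(\alpha+\beta x)g(x)$ has mutual correlated agreement for Reed–Solomon codes up to the Johnson radius, with one coordinate of agreement loss and error $O(1/q+n^2/q^2)$. We give a short, self-contained proof of their theorem, under the same hypotheses and with smaller constants. The proof uses no irreducible factorization, resultants, power series or algebraic geometry, and it is the same in every characteristic.

## 1. Introduction

### The theorem

Fix a finite field $\mathbb F_q$, a set $\mathcal D\subseteq\mathbb F_q$ of size $n$, and an integer $1\le d<n$. Put $\rho=d/n$, and assume

$$0<\eta<1-\sqrt\rho,\qquad n\eta^2\ge 4/\rho,\qquad A=\lceil(\sqrt\rho+\eta)n\rceil. \tag{1}$$

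Let $f,g:\mathcal D\to\mathbb F_q$ be two words. A *multiplier* is a polynomial $L=\alpha+\beta X$ with $\alpha,\beta\in\mathbb F_q$. A *candidate* is a pair $p=(L,P)$ in which $L$ is a multiplier, $P\in\mathbb F_q[X]$ has degree at most $d$, and the agreement set

$$S_p=\{x\in\mathcal D: P(x)=f(x)+L(x)g(x)\}$$

has at least $A$ points. The candidate is *exceptional* if there are no $F,G\in\mathbb F_q[X]$ such that

- $\deg F\le d$, $\deg G\le d-1$ and $P=F+LG$, and
- $(F(x),G(x))=(f(x),g(x))$ for all but at most one $x\in S_p$.

A multiplier is *bad* if it occurs in an exceptional candidate. The mutual correlated agreement (MCA) error with agreement loss one, written $\varepsilon_{\rm aff}$, is the maximum over $f,g$ of the fraction of the $q^2$ multipliers that are bad.

**Theorem 1.** *Under (1),*

$$\varepsilon_{\rm aff}\le\frac{2}{\eta q}+\frac{2^{13}n^2}{\sqrt\rho\,\eta^{10}q^2}.$$

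### Previous results

The main theorem of Chiesa, Weissenberg, Yogev and Zheng [CWYZ, Theorem 1.1] states that, under (1),

$$\varepsilon_{\rm aff}\le\frac{4}{\eta q}+\frac{2^{14}n^2}{\rho^3\eta^{10}q^2}.$$

Theorem 1 implies this bound term by term. To our knowledge, theirs is the only previous proof.

That proof builds on work on scalar combinations $f+\alpha g$. Ben-Sasson, Carmon, Ishai, Kopparty and Saraf [BCIKS] proved proximity gaps up to the Johnson radius, and Haböck [Hab] extended their analysis to MCA, a notion introduced in [ACFY]. Ben-Sasson, Carmon, Haböck, Kopparty and Saraf [BCHKS] reduced the number of exceptional scalars to $O_{\rho,\eta}(n)$. Dao, Kominers and Thaler [DKT] obtained $O_\rho(n/\eta^3)$.

In large characteristic, Jeronimo [Jer] reaches capacity with $n^{O_{\rho,\eta}(1)}$ exceptional scalars, and Harsha, Kumar and Saptharishi [HKS] give a simplified exposition. Those arguments also use algebraic varieties, and they do not cover all fields.

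### What is new

The proof in [CWYZ] interpolates a polynomial $Q$ with $Q(X,L,P)=0$ for all candidates. Its hard part is to show that only $O_{\rho,\eta}(n^2)$ bad multipliers lie outside a few obvious families. We replace that part using two observations.

**First, we never need to recover $P$ from $Q$.** We only need to test whether $P(x)$ equals a given value. If $P$ is a $k$-fold root, the whole factor $(Z-P)^k$ does this just as well. That factor can be computed from $Q$ without dividing by $k$. So we do not have to exclude repeated roots or treat small characteristic separately.

**Second, the count is then a question about zero-patterns.** The agreement sets become zero-patterns of $n$ polynomials of degree $O(n)$ on a surface. The product trick of Rónyai, Babai and Ganapathy [RBG] gives a bound of order $n^4$ on the number of such patterns. Our patterns are pairwise far apart, so the products vanish to order $\Omega(n)$. This saves a factor of $n^2$.

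| Step in [CWYZ] | Here |
|---|---|
| Interpolation, with a dimension count imported from [BCHKS] | Lemma 3, with the count done directly |
| Factorization of $Q$ into irreducibles | Not needed |
| Frobenius change of variables for inseparable factors | Not needed |
| Resultants, to exclude repeated roots | Not needed |
| Lifting a simple root to a power series, tracking denominators | Lemma 4, one finite recursion |
| Dimension and degree of algebraic sets, Bézout's inequality, degrees of rational images, and induction over irreducible components | Lemma 5, one comparison of vector space dimensions |
| Counting "persistent" candidates | Proposition 2, by the same idea |

Several ingredients are borrowed. Proposition 2 repackages [CWYZ, §4.3]. Lemma 3 is Guruswami–Sudan interpolation [GS] with a formal parameter of bounded degree, as in [BCHKS, CWYZ]. The recursion in Lemma 4 is the classical one behind Hensel's lemma and Weierstrass preparation. Describing $P$ by its value at a transcendental point follows [CWYZ], and gaining from high-order vanishing is the method of multiplicities [GS, DKSS]. Everything we use is proved below.

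## 2. Crowded candidates

Fix $f$ and $g$. Choose one exceptional candidate for each bad multiplier, and let $\mathcal B$ be the set of chosen candidates. We must bound $|\mathcal B|$. Distinct members of $\mathcal B$ have distinct multipliers.

Put

$$\gamma=\sqrt\rho+\eta/2,\qquad s=\lceil\eta n/2\rceil.$$

An *overlap* is a set $S_p\cap S_{p'}$ of size at least $\gamma n$, where $p\ne p'$ are in $\mathcal B$. Call $p\in\mathcal B$ *crowded* if $S_p$ contains an overlap, and *isolated* otherwise. Since $A-\gamma n\ge\eta n/2$,

$$|S_{p'}\setminus S_p|\ge s\qquad\text{for distinct isolated }p,p'. \tag{2}$$

**Proposition 2.** *At most $\frac2\eta\max\{q,\binom n2\}$ members of $\mathcal B$ are crowded.*

*Proof.* We may assume that an overlap exists. By (1), $\sqrt\rho\,\eta n\ge\rho\eta^2n\ge4$. Hence

$$d+1\le\rho n+\sqrt\rho\,\eta n/2=\sqrt\rho\,\gamma n.$$

In particular, every overlap has more than $d+1$ points.

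Choose a maximal family $I_1,\dots,I_\ell$ of overlaps whose pairwise intersections have at most $d+1$ points. Let $\sigma=\sum_j|I_j|$, so that $\sigma\ge\ell\gamma n$. As in the Johnson bound, apply Cauchy–Schwarz to the sum of the indicator functions of the $I_j$:

$$\frac{\sigma^2}{n}\le\sum_{i,j}|I_i\cap I_j|\le\sigma+\ell^2\sqrt\rho\,\gamma n\le\sigma(1+\ell\sqrt\rho).$$

Thus $\ell\gamma\le\sigma/n\le1+\ell\sqrt\rho$, which gives $\ell\le2/\eta$.

By maximality, every overlap meets some $I_j$ in at least $d+2$ points. It therefore suffices to fix $j$ and show that at most $\max\{q,\binom n2\}$ members $p=(L,P)$ of $\mathcal B$ satisfy $|S_p\cap I_j|\ge d+2$.

Let $I_j$ be the overlap of $(L_0,P_0)$ and $(L_1,P_1)$. For any such $p$,

$$(P-P_0)(L_1-L_0)=(P_1-P_0)(L-L_0),$$

because both sides have degree at most $d+1$ and both equal $(L-L_0)(L_1-L_0)g$ on $S_p\cap I_j$. Hence $P=F+LG$, where the rational functions

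$$G=\frac{P_1-P_0}{L_1-L_0},\qquad F=P_0-L_0G$$

do not depend on $p$.

The multipliers $L$ for which $F+LG$ is a polynomial of degree at most $d$ form an affine subspace of $\mathbb F_q^2$. If this subspace is proper, it has at most $q$ elements and we are done.

Otherwise, taking $L=0,1,X$ shows that $F$, $G$ and $XG$ are polynomials of degree at most $d$. So $\deg G\le d-1$. Since $p$ is exceptional, $S_p$ contains two points $x$ with $(F(x),G(x))\ne(f(x),g(x))$. At each of them,

$$F(x)-f(x)=L(x)\bigl(g(x)-G(x)\bigr).$$

This forces $g(x)\ne G(x)$, so $x$ determines the value $L(x)$. The two points therefore determine $L$, and there are at most $\binom n2$ possibilities. ∎

## 3. Three lemmas

### Interpolation

Set

$$m=\lceil2\sqrt\rho/\eta\rceil,\qquad M=\lfloor(m+1)/\sqrt\rho\rfloor,\qquad D=(m+1)M.$$

By (1) we have $m+1<2(\sqrt\rho+\eta)/\eta<2/\eta$, and so

$$M<\frac{2}{\sqrt\rho\,\eta}\le\frac{\eta n}{2},\qquad D<\frac{4}{\sqrt\rho\,\eta^2}. \tag{3}$$

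**Lemma 3.** *There is a nonzero $Q\in\mathbb F_q[X,Y,Z]$, of degree at most $M$ in $Z$ and total degree at most $D$ in $(Y,Z)$, such that $Q(X,L(X),P(X))=0$ for every candidate $(L,P)$.*

*Proof.* Put $w=(m+1)\sqrt\rho\,n$. We seek $Q$ in the span of the monomials $X^iY^hZ^j$ with $i+dj\le w$ and $h\le mM$. These satisfy $j\le M$ and $h+j\le D$.

The unit squares $[i,i+1)\times[j,j+1)$ of the allowed pairs $(i,j)$ cover a right triangle with legs $w$ and $w/d$. Its area is $n(m+1)^2/2$. So $Q$ has at least

$$\tfrac12n(m+1)^2(mM+1)=\tfrac12n(m+1)(mD+m+1)$$

unknown coefficients. For each $x\in\mathcal D$, require that

$$\widetilde Q_x(X,Y,Z):=Q\bigl(x+X,\;Y,\;f(x)+Yg(x)+Z\bigr)$$

contain no monomial $X^iY^hZ^j$ with $i+j<m$. Since $\deg_Y\widetilde Q_x\le D$, this imposes at most

$$n\binom{m+1}2(D+1)=\tfrac12n(m+1)(mD+m)$$

homogeneous linear equations in all. There are more unknowns than equations, so a nonzero solution $Q$ exists.

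Let $p=(L,P)$ be a candidate and let $x\in S_p$. Then

$$Q(X,L,P)=\widetilde Q_x\bigl(X-x,\;L,\;P-f(x)-Lg(x)\bigr).$$

The first and third arguments on the right vanish at $X=x$, so $(X-x)^m$ divides $Q(X,L,P)$. This gives at least $mA$ roots, counted with multiplicity. On the other hand, $\sqrt\rho\le m\eta/2$ and $M<\eta n/2$, so

$$\deg Q(X,L,P)\le w+mM=m\sqrt\rho\,n+\sqrt\rho\,n+mM<m(\sqrt\rho+\eta)n\le mA.$$

Hence $Q(X,L,P)=0$. ∎

### A formula for a repeated factor

The next lemma reads a factor $(Z-U(X))^k$ off the coefficients of a polynomial, by a formula that does not depend on $U$.

**Lemma 4.** *Let $k\ge1$ and $\delta=(2d-1)k$. There is an integer polynomial $\Phi_k(\mathbf r;X,Z)$, in $X$, $Z$ and finitely many of the variables $\mathbf r=(r_{ij})_{i,j\ge0}$, with the following properties. It has total degree at most $\delta$ in $\mathbf r$ and degree at most $k$ in $Z$. Whenever a polynomial over a field factors as*

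$$\sum_{i,j}r_{ij}X^iZ^j=(Z-U(X))^kH(X,Z) \tag{4}$$

*with $\deg U\le d$, $U(0)=0$ and $H(0,0)\ne0$, we have*

$$\Phi_k(\mathbf r;X,Z)=H(0,0)^\delta\,(Z-U(X))^k.$$

*Proof.* First suppose that $H(0,0)=1$. Give $X^iZ^j$ the weight $2i+j$. Then $Z$ has weight $1$, and the terms of $U$ have weights between $2$ and $2d$. Grouping terms by weight gives

$$(Z-U)^k=Z^k+W_1+\dots+W_\delta,\qquad H=1+H_1+H_2+\cdots,$$

where $W_e$ has weight $k+e$ and $Z$-degree less than $k$, and $H_e$ has weight $e$. For $1\le e\le\delta$, comparing the terms of weight $k+e$ in (4) gives

$$W_e+Z^kH_e=\sum_{2i+j=k+e}r_{ij}X^iZ^j-\sum_{0<h<e}W_hH_{e-h}. \tag{5}$$

So $W_e$ and $H_e$ are the remainder and quotient of the right side on division by $Z^k$.

Now run this recursion with the $r_{ij}$ as indeterminates. By induction on $e$, it produces integer polynomials $W_e,H_e$ of degree at most $e$ in $\mathbf r$. Then $\Psi(\mathbf r;X,Z)=Z^k+W_1+\dots+W_\delta$ has degree at most $\delta$ in $\mathbf r$. It specializes to $(Z-U)^k$ whenever the hypotheses hold with $H(0,0)=1$.

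In general, setting $X=0$ in (4) shows that $H(0,0)=r_{0k}$. Dividing (4) by $r_{0k}$ reduces to the case just treated. So the polynomial $\Phi_k=r_{0k}^{\delta}\,\Psi(\mathbf r/r_{0k};X,Z)$ has the required properties. ∎

### A dimension count

Let $K$ be a field. A polynomial in $K[a,b,c]$ *vanishes to order $s$* at $u\in K^3$ if its expansion in coordinates centred at $u$ has no terms of degree less than $s$. A product with $s$ factors that each vanish at $u$ has this property.

**Lemma 5.** *Let $t\ge s\ge1$ be integers. Let $u_1,\dots,u_N\in K^3$ be zeros of a nonzero $R\in K[a,b,c]$ of degree at most $D$. Suppose that for each $i$ there is a polynomial $\Pi_i$ of degree at most $t-s$ that is nonzero at $u_i$ and vanishes to order $s$ at $u_1,\dots,u_{i-1}$. Then $N\le D(t/s)^2$.*

*Proof.* Let $V$ be the space of polynomials of degree less than $t$. Let $J_i$ be the ring $K[a,b,c]$ modulo the polynomials that vanish to order $s$ at $u_i$. The monomials of degree less than $s$, centred at $u_i$, form a basis of $J_i$.

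The natural map $V\to J_1\times\dots\times J_N$ is onto. Indeed, $\Pi_i$ is a unit in $J_i$, being a nonzero constant plus a nilpotent, and it is zero in $J_1,\dots,J_{i-1}$. So by adding $\Pi_i$ times a polynomial of degree less than $s$, we can set the $i$-th component at will without changing the earlier ones. Do this for $i=1,\dots,N$ in turn.

The resulting surjection $V\to\prod_iJ_i/RJ_i$ kills the subspace $V_0\subseteq V$ of multiples of $R$. Therefore

$$\sum_{i=1}^N\dim(J_i/RJ_i)\le\dim V-\dim V_0. \tag{6}$$

Since $R(u_i)=0$, multiplication by $R$ on $J_i$ kills the $\binom{s+1}2$ basis monomials of degree $s-1$. Its kernel and cokernel have the same dimension, so each term on the left of (6) is at least $\binom{s+1}2$.

The space $V_0$ consists of $R$ times the polynomials of degree less than $t-\deg R$. So the right side of (6) counts the monomials with degree in $[t-\deg R,\,t-1]$. There are at most $D$ such degrees, each with at most $\binom{t+1}2$ monomials. Hence

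$$N\le D\,\frac{t(t+1)}{s(s+1)}\le D\,(t/s)^2.\qquad∎$$

## 4. Isolated candidates

**Proposition 6.** *At most $D+2^{12}n^2/(\sqrt\rho\,\eta^{10})$ members of $\mathcal B$ are isolated.*

*Proof.* Take $Q$ from Lemma 3. Viewed as a nonzero polynomial in $Y$ over $\mathbb F_q(X,Z)$, it has at most $D$ roots. So $Q(X,L(X),Z)=0$ for at most $D$ multipliers $L$. Discard the corresponding candidates, and let $N$ be the number of isolated candidates that remain.

For each remaining $p=(L,P)$, divide by $Z-P$ as often as possible:

$$Q(X,L(X),Z)=(Z-P(X))^{k_p}H_p(X,Z),\qquad H_p(X,P(X))\ne0.$$

Here $H_p\in\mathbb F_q[X,Z]$, and $1\le k_p\le M$ by Lemma 3. We now construct the points and polynomials needed for Lemma 5.

**Step 1: the points.** Let $K=\mathbb F_q(\tau)$, where $\tau$ is an indeterminate. To $p=(\alpha+\beta X,P)$ attach the point

$$u_p=(\alpha,\beta,P(\tau))\in K^3.$$

Define polynomials $r_{ij}\in K[a,b,c]$, each of degree at most $D$, by

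$$Q\bigl(\tau+X,\;a+b(\tau+X),\;c+Z\bigr)=\sum_{i,j}r_{ij}(a,b,c)X^iZ^j.$$

Put $U_p(X)=P(\tau+X)-P(\tau)$. Evaluating at $u_p$ gives

$$\sum_{i,j}r_{ij}(u_p)X^iZ^j=(Z-U_p(X))^{k_p}\,H_p\bigl(\tau+X,\;P(\tau)+Z\bigr). \tag{7}$$

We have $\deg U_p\le d$ and $U_p(0)=0$. The last factor has constant term $H_p(\tau,P(\tau))$, which is nonzero because $\tau$ is an indeterminate. So (7) satisfies the hypotheses of Lemma 4. Setting $X=0$ in (7) also gives

$$r_{0j}(u_p)=0\quad\text{for }j<k_p,\qquad r_{0,k_p}(u_p)\ne0. \tag{8}$$

In particular, every $u_p$ is a zero of $R:=r_{00}=Q(\tau,a+b\tau,c)$. This polynomial is nonzero, since at $b=0$ it is $Q$ with its variables renamed.

**Step 2: agreement sets are zero-patterns.** For $1\le k\le M$ and $x\in\mathcal D$, define $E_{k,x}\in K[a,b,c]$ by

$$E_{k,x}=\Phi_k\Bigl(\bigl(r_{ij}(a,b,c)\bigr)_{i,j};\;\;x-\tau,\;\;f(x)+(a+bx)g(x)-c\Bigr).$$

Its degree is at most $(2d-1)kD+k\le\Delta$, where $\Delta:=2dMD$.

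Take $k=k_p$, and note that $U_p(x-\tau)=P(x)-P(\tau)$. By Lemma 4 and (7), $E_{k,x}(u_p)$ is a nonzero scalar times $\bigl(f(x)+L(x)g(x)-P(x)\bigr)^k$. Thus

$$E_{k_p,x}(u_p)=0\iff x\in S_p. \tag{9}$$

**Step 3: the products.** List the $N$ candidates in order of nonincreasing $k_p$. For each $p$, write $k=k_p$ and put

$$\Pi_p=r_{0k}^{\,s}\prod_{x\in\mathcal D\setminus S_p}E_{k,x}.$$

By (8) and (9), $\Pi_p(u_p)\ne0$. If $p'$ comes before $p$, then $\Pi_p$ vanishes to order $s$ at $u_{p'}$:

- If $k_{p'}>k$, each of the $s$ factors $r_{0k}$ vanishes at $u_{p'}$, by (8).
- If $k_{p'}=k$, each factor $E_{k,x}$ with $x\in S_{p'}\setminus S_p$ vanishes at $u_{p'}$, by (9). There are at least $s$ such factors, by (2).

Finally, $s\le A$ and $D+1\le\Delta$, so

$$\deg\Pi_p+s\le s(D+1)+(n-A)\Delta\le n\Delta.$$

Lemma 5 therefore applies with $t=n\Delta$. By (3), $\Delta=2\rho nMD<16n/\eta^3$, and so $t/s\le2\Delta/\eta<32n/\eta^4$. Hence

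$$N\le\frac{4}{\sqrt\rho\,\eta^2}\left(\frac{32n}{\eta^4}\right)^2=\frac{2^{12}n^2}{\sqrt\rho\,\eta^{10}}.\qquad∎$$

**Proof of Theorem 1.** By Propositions 2 and 6 and by (3),

$$|\mathcal B|\le\frac{2q}{\eta}+\frac{n^2}{\eta}+\frac{4}{\sqrt\rho\,\eta^2}+\frac{2^{12}n^2}{\sqrt\rho\,\eta^{10}}\le\frac{2q}{\eta}+\frac{2^{13}n^2}{\sqrt\rho\,\eta^{10}}.$$

This holds for every $f$ and $g$. Dividing by $q^2$ proves the theorem. ∎

## References

- **[ACFY]** G. Arnon, A. Chiesa, G. Fenzi, E. Yogev. *WHIR: Reed–Solomon proximity testing with super-fast verification.* EUROCRYPT 2025.
- **[BCHKS]** E. Ben-Sasson, D. Carmon, U. Haböck, S. Kopparty, S. Saraf. *On proximity gaps for Reed–Solomon codes.* ECCC TR25-169, 2025.
- **[BCIKS]** E. Ben-Sasson, D. Carmon, Y. Ishai, S. Kopparty, S. Saraf. *Proximity gaps for Reed–Solomon codes.* J. ACM 70 (2023).
- **[CWYZ]** A. Chiesa, G. Weissenberg, E. Yogev, K. Z. Zheng. *Affine combiners for Reed–Solomon proximity gaps.* arXiv:2611.15128, 2026.
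- **[DKSS]** Z. Dvir, S. Kopparty, S. Saraf, M. Sudan. *Extensions to the method of multiplicities, with applications to Kakeya sets and mergers.* arXiv:0901.2529, 2009.
- **[DKT]** Dao, Kominers, Thaler. Preprint, 2026. Cited as described in [CWYZ] and in S. Li, C. Xing, C. Yuan, R. Zhu, *On proximity gaps for one-point algebraic geometric codes*, arXiv:2610.39256, 2026.
- **[GS]** V. Guruswami, M. Sudan. *Improved decoding of Reed–Solomon and algebraic-geometry codes.* IEEE Trans. Inform. Theory 45 (1999), 1757–1767.
- **[Hab]** U. Haböck. *A note on mutual correlated agreement for Reed–Solomon codes.* Cryptology ePrint 2025/2110.
- **[HKS]** P. Harsha, M. Kumar, R. Saptharishi. *Reed–Solomon codes at capacity: algorithmic list-decoding and proximity gaps.* arXiv:2610.08610, 2026.
- **[Jer]** F. G. Jeronimo. *Algorithmic list decoding at capacity and optimal proximity gaps for Reed–Solomon codes.* arXiv:2609.05870, 2026.
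- **[RBG]** L. Rónyai, L. Babai, M. K. Ganapathy. *On the number of zero-patterns of a sequence of polynomials.* J. Amer. Math. Soc. 14 (2001), 717–735.
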